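\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\N}{\mathbf{N}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\square$\medskip}

\title{The bounded/proper alternative in positive characteristic and on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Property PL (resp.\ $BP_{L^p}$) asks that isometric actions on metric spaces (resp.\ on $L^p$-spaces) be bounded or proper. Tessera and Valette showed that the two properties agree for amenable linear algebraic groups over local fields of characteristic 0. We prove this in every characteristic and, over non-Archimedean fields, for all closed amenable analytic groups of matrices.

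The equivalence does not extend to all amenable linear groups: certain infinite locally finite symplectic groups have $BP_{L^p}$ for every $p$, but not PL. These are discrete groups with $BP_{L^2}$ and without property (T), whose existence Tessera and Valette left open. Finally we characterize PL, $BP_{L^2}$ and the Howe-Moore property in a class of groups acting on trees.
\end{abstract}

\section{Introduction}

Let $G$ be a locally compact group. By a {\it length function} we mean a symmetric, sub-additive function $L:G\to[0,\infty)$ that is bounded on compact sets. It is {\it proper} if its sublevel sets are relatively compact. It is {\it of $L^p$-type} ($1\le p<\infty$) if $L(g)=\|\alpha(g)v-v\|$ for a continuous affine isometric action $\alpha$ on an $L^p$-space and a vector $v$.

\begin{Def}
The group $G$ has {\it property PL} \cite{Cor} if all its unbounded length functions are proper. It has {\it property $BP_{L^p}$} \cite{TV} if all its unbounded length functions of $L^p$-type are proper.
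\end{Def}

PL implies $BP_{L^p}$. Tessera and Valette proved the converse for abelian groups, for amenable almost connected Lie groups, and for amenable linear algebraic groups over local fields of characteristic 0 (Theorems 1.3 and 1.5 in \cite{TV}). They characterized PL for non-amenable algebraic groups in all characteristics. In the amenable case, however, their proof differentiates an orbit map, and their criterion, irreducibility of a linear action, is not valid in positive characteristic (Example \ref{frob}).

Let $F$ be a non-Archimedean local field. A {\it Lie subgroup} of $\GL_n(F)$ is a closed subgroup which is an $F$-analytic submanifold. Every closed subgroup of $\GL_n(\mathbf{Q}_\ell)$ is one. So is $\mathbb{G}(F)$ for every linear algebraic $F$-group $\mathbb{G}$, because the Zariski closure of $\mathbb{G}(F)$ is smooth. Our first result is:

\begin{Thm}\label{linear}
Let $F$ be a non-Archimedean local field of arbitrary characteristic, and let $G$ be a non-compact amenable Lie subgroup of $\GL_n(F)$. The following are equivalent:
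\begin{enumerate}
\item[a)] $G$ has property PL;
\item[b)] $G$ has property $BP_{L^p}$ for some (resp.\ every) $p\ge1$;
\item[c)] all non-compact closed normal subgroups of $G$ are co-compact, and $G$ has no compact open normal subgroup.
\end{enumerate}
\end{Thm}

Together with the Lie case of \cite{TV}, this gives the equivalence of PL and $BP_{L^p}$ for amenable linear algebraic groups over {\it every} local field.

One may ask whether the equivalence holds for all amenable groups. A related problem is raised in Remark 2.5 of \cite{TV}: is there a discrete group with $BP_{L^2}$ but without the fixed point property FH on Hilbert spaces? The next theorem settles both.

\begin{Thm}\label{sympl}
Let $\ell$ be an odd prime, $K$ an infinite algebraic extension of $\FF_\ell$, and $m\ge2$. For the discrete group $\Gamma=\Sp_{2m}(K)$, the following are equivalent:
\begin{enumerate}
\item[a)] every affine isometric action of $\Gamma$ on a Banach space of non-trivial type is bounded or proper;
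\item[b)] $\Gamma$ has property $BP_{L^p}$ for some (resp.\ every) $p\ge1$;
\item[c)] $K$ has finite degree over each of its infinite subfields.
\end{enumerate}
\end{Thm}

These groups are locally finite, hence amenable, and no countably infinite group has PL (Proposition \ref{countable}). Therefore:

\begin{Cor}
The countable amenable group $\Sp_4\big(\bigcup_i\FF_{3^{2^i}}\big)$ has property $BP_{L^p}$ for every $p\ge1$. It has neither property PL nor property FH.
\end{Cor}

Compactly generated groups with $BP_{L^2}$, but without PL or FH, come from trees. Let $T$ be a locally finite tree with all degrees at least 3, and let $G\le\mathrm{Aut}(T)$ be closed and type-preserving. The {\it local action} $G(x)$ at a vertex $x$ is the permutation group induced by the stabilizer $G_x$ on the edges at $x$. The group $G$ has Tits' {\it independence property} if each edge stabilizer $G_e$ is the product of the pointwise stabilizers of the two half-trees obtained by deleting $e$. A group has the {\it Howe-Moore property} if, in every unitary representation without non-zero invariant vectors, the coefficients vanish at infinity.

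\begin{Thm}\label{trees}
Let $G\le\mathrm{Aut}(T)$ be as above, with the independence property. Assume that every local action is transitive and not regular. The following are equivalent:
\begin{enumerate}
\item[a)] $G$ has the Howe-Moore property;
\item[b)] $G$ has property $BP_{L^p}$ for some (resp.\ every) $p\in[1,2]$;
\item[c)] every local action is primitive.
\end{enumerate}
Moreover, $G$ has property PL if and only if every local action is 2-transitive.
\end{Thm}

If $D\le\mathrm{Sym}(d)$ is primitive and not regular, the Burger-Mozes group $U(D)^+$ is simple and satisfies these hypotheses, with local action $D$ (Section 3.2 in \cite{BM}).

\begin{Cor}\label{BMcor}
Let $D\le \mathrm{Sym}(d)$ be primitive, but neither regular nor 2-transitive, for instance the dihedral group of degree 5. Then $U(D)^+$ has the Howe-Moore property and property $BP_{L^2}$, but neither PL nor FH.
\end{Cor}

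For simple groups acting on trees, the Howe-Moore property was known when the action on the boundary is 2-transitive (Proposition 4.2 in \cite{BM2}). Caprace and De Medts \cite{CDM} asked whether that condition is necessary; by Corollary \ref{BMcor} it is not. The relation between Howe-Moore and PL is an open question in \cite{TV}. Caprace and Thom \cite{CT} recently proved Howe-Moore for Kac-Moody groups of compact hyperbolic type over large enough finite fields. Combined with the quasi-morphisms of \cite{CF}, their result already separates the two properties. Their examples are Kazhdan groups, so they have $BP_{L^2}$ for a trivial reason, whereas the groups in Corollary \ref{BMcor} act properly on Hilbert spaces.

Corollary \ref{BMcor} contradicts the main assertion of the preprint \cite{Cio}, which states that $U(D)^+$ is Howe-Moore only if $D$ is 2-transitive. We do not analyse the representation proposed there. Our proof of the Howe-Moore property, in Section \ref{HM}, is self-contained. Its first step, a Mautner-type argument, does appear in \cite{Cio}; the new step is Proposition \ref{ray}.

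We leave open whether a finitely generated group can have $BP_{L^2}$ without FH, and whether the groups in Corollary \ref{BMcor} have $BP_{L^p}$ for $p>2$.

Sections 2 and 3 collect obstructions to $BP_{L^p}$ and to PL. Sections 4, 5 and 6 prove the three theorems and are independent of one another.

\section{General facts on property $BP_{L^p}$}

We use three facts from \cite{TV}. Property $BP_{L^p}$ passes to quotients (Proposition 2.1). In a $\sigma$-compact amenable group with $BP_{L^p}$, non-compact closed normal subgroups are co-compact (beginning of Section 3). The Howe-Moore property implies $BP_{L^2}$ (Proposition 6.2). Note also that $BP_{L^2}$ implies $BP_{L^p}$ for $1\le p\le2$, since $\|\cdot\|_p^p$ is then conditionally negative definite.

\begin{Lem}\label{chain}
If $G$ has $BP_{L^p}$ and is the union of an increasing sequence of proper open subgroups $G_i$, then every $G_i$ is compact.
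\end{Lem}

\pf The cocycle $b(g)=(\delta_{gG_i}-\delta_{G_i})_i\in\ell^p(\coprod_iG/G_i)$ satisfies $\|b(g)\|^p=2\,\#\{i:g\notin G_i\}$. It is unbounded, hence proper, and it is bounded on each $G_i$. \epf

The next result extends Theorem 4.3 of \cite{TV}, from which we borrow the alternating choice of two sequences.

\begin{Prop}\label{map}
Let $G$ be $\sigma$-compact, amenable and non-compact. If there is a continuous injective homomorphism $\iota$ from $G$ to a compact group $Q$, then $G$ fails $BP_{L^p}$ for every $p\ge1$.
\end{Prop}

\pf We may assume that $\iota(G)$ is dense. Let $\mu$ be the Haar probability measure of $Q$, and let $G$ act on $L^p(Q)$ by left translations. We have $\mu(\iota(G))=0$. Otherwise $\iota(G)$ would be open, hence equal to $Q$, and $G$ would be compact by the open mapping theorem.

{\bf Claim:} For $C\subset G$ compact and $\varepsilon>0$, there is $\xi\in L^p(Q)$ with $\sup_{g\in C}\|g\xi-\xi\|\le\varepsilon$ and $\sup_{g\in G}\|g\xi-\xi\|\ge 3/4$.

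By amenability, there is a compactly supported probability measure $\nu$ on $G$ with $\|g\nu-\nu\|\le\varepsilon^p$ for $g\in C$. Choose a compact neighborhood $\Omega$ of $1$ in $Q$ such that $A=\iota(\mathrm{supp}\,\nu)\Omega$ has measure at most $1/4$. The probability density $\varphi=\iota_*\nu*(1_\Omega/\mu(\Omega))$ is supported in $A$. Put $\xi=\varphi^{1/p}$. The first inequality follows from $|a^{1/p}-b^{1/p}|^p\le|a-b|$. The average of $\int_{kA}\varphi\,d\mu$ over $k\in Q$ equals $\mu(A)$, so $\|k\xi-\xi\|^p\ge\int_{Q\setminus kA}\varphi\,d\mu\ge3/4$ for some $k$. Density of $\iota(G)$ gives the second inequality, proving the Claim.

The preimage of a neighborhood of $1$ in $Q$ is never relatively compact, as finitely many of its translates cover $G$. Let $(C_n)_{n\ge1}$ be increasing compact sets whose interiors cover $G$. Inductively, take $\xi_n$ from the Claim for $C_n\cup\{g_1,\dots,g_{n-1}\}$ and $\varepsilon=4^{-n}$. Then take $g_n\notin C_n$ with $\|g_n\xi_i-\xi_i\|\le4^{-i}$ for all $i\le n$. The formula $b(g)=(2^n(g\xi_n-\xi_n))_n$ defines a continuous unbounded cocycle in $\ell^p(\N,L^p(Q))$, and $\|b(g_n)\|\le1$ for all $n$. \epf

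Proposition \ref{map} applies in particular to countably infinite virtually abelian groups, since their finite-dimensional unitary representations separate points.

\section{General facts on property PL}

A length function which is bounded on $A\subset G$ is bounded on $\overline A$, because $\overline A\subset AU$ for any compact neighborhood $U$ of $1$. If it is bounded on a co-compact subgroup, it is bounded on $G$.

We claim no novelty for the following statement; compare the study of group ideals in \cite{PP}.

\begin{Prop}\label{countable}
A countably infinite discrete group $\Gamma$ does not have PL.
\end{Prop}

\pf Let $S\subset\Gamma$ be infinite, $A\subset\Gamma$ finite and $k\ge1$. We first find an infinite $S'\subset S$ with $(S'\cup S'^{-1}\cup A)^k\ne\Gamma$. Order $S$ like $\N$. Let $N$ be the number of words $w$ of length $k$ in the alphabet $\{X_1^{\pm1},\dots,X_k^{\pm1}\}\cup A$, and fix $H\subset\Gamma$ with $N+1$ elements. Color each subset $\{s_1<\dots<s_k\}$ of $S$ by the set of pairs $(w,h)$ with $h\in H$ and $w(s_1,\dots,s_k)=h$. Ramsey's theorem gives an infinite homogeneous set $S'$. On increasing tuples from $S'$, each word takes at most one value in $H$. So some element of $H$ is missed, as required.

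Now write $\Gamma=\{\gamma_1=1,\gamma_2,\dots\}$. Choose inductively infinite sets $S_1\supset S_2\supset\cdots$ and distinct elements $t_k\in S_k$ with
$$(S_k\cup S_k^{-1}\cup A_k)^k\neq\Gamma,\qquad\text{where } A_k=\{\gamma_1,\dots,\gamma_k,t_1,\dots,t_{k-1}\}^{\pm1}.$$
Let $L$ be the weighted word length in which each $t_i^{\pm1}$ costs $1$ and $\gamma_j^{\pm1}$ costs $j$. Its ball of radius $k$ lies in $(S_k\cup S_k^{-1}\cup A_k)^k$, so $L$ is unbounded. It is not proper, since $L(t_i)\le1$. \epf

\section{Amenable linear groups: proof of Theorem \ref{linear}}

We write $\OO$ for the valuation ring of $F$ and $\varpi$ for a uniformizer. Vectors and matrices carry the maximum norm.

\begin{Ex}\label{frob}
Let $F$ have characteristic $\ell$, and let $F_2$ be a separable quadratic extension. The infinite compact group $C$ of elements of norm 1 acts on $F_2$ by $u\cdot v=u^\ell v$. This action is algebraic and irreducible over $F$, so $F_2\rtimes C$ satisfies the irreducibility criterion of \cite{TV}. But the $\ell$-th powers in $F_2$ form a closed normal subgroup that is neither compact nor co-compact. Hence $F_2\rtimes C$ fails $BP_{L^p}$.
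\end{Ex}

\subsection{Locally elliptic groups}

A group is {\it locally elliptic} if each compact subset lies in a compact subgroup. This property is stable under extensions (Proposition 4.D.4 in \cite{CH}). We use Theorem 1.1 of \cite{Cap}, applied to the extended Bruhat-Tits building of $\GL_n(F)$:

\medskip
$(\ast)$ {\it A closed amenable subgroup $G$ of $\GL_n(F)$ has an open, normal, locally elliptic subgroup $R$ with $G/R$ virtually abelian.}

\begin{Lem}\label{flag}
Let $G$ be locally elliptic, and let $\rho:G\to\GL_n(F)$ be a continuous representation.
\begin{enumerate}
\item[1)] Over a finite extension $F'$ of $F$, there is an invariant flag $0=W_0\subset\dots\subset W_s=F'^n$ such that $G$ has bounded image in each $\GL(W_a/W_{a-1})$.
\item[2)] $G$ is the union of an increasing sequence of open subgroups $G_i$ with the following property: $\rho$ is bounded on a subset of $G$ if and only if that subset lies in some $G_i$.
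\end{enumerate}
\end{Lem}

\pf 1) Take a composition series over an algebraic closure. It is defined over a finite extension $F'$. All eigenvalues of elements of $G$ have absolute value 1, so traces on $W_a/W_{a-1}$ are bounded. By Burnside's theorem the image of $G$ spans $\mathrm{End}(W_a/W_{a-1})$. As the trace form is non-degenerate, this image is bounded.

2) A bounded group preserves a lattice. So in a suitable basis $\rho$ is block upper triangular, with diagonal blocks invertible over the valuation ring $\OO'$ of $F'$. Let $d$ be the matrix acting by $\varpi^a$ on the $a$-th block. Passing from $\rho(g)$ to $d^{-i}\rho(g)d^i$ multiplies the $(a,b)$ block by $\varpi^{i(b-a)}$. So we may take $G_i=\{g:d^{-i}\rho(g)d^i\in\GL_n(\OO')\}$. \epf

For a closed locally elliptic $G\le\GL_n(F)$, fix such a flag, put $W_a=0$ for $a<0$, and set
$$I_j=\{u\in M_n(F'):uW_a\subset W_{a-j}\text{ for all }a\},\qquad N_j=G\cap(1+I_j).$$
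The $N_j$ are closed normal subgroups, $N_1$ is nilpotent and $N_s=\{1\}$. The image of $G$ in $I_0/I_1$ is bounded, so $G/N_1$ injects continuously into a compact group. For $j\ge1$, the map
$$\theta_j:N_j\to I_j/I_{j+1},\qquad g\mapsto g-1,$$
is a continuous homomorphism with kernel $N_{j+1}$. It is equivariant for conjugation by $G$.

\subsection{Polynomial limits}

Let $G$ be a Lie subgroup of $\GL_n(F)$. Choose an analytic chart $\kappa$ from $\OO^r$ onto a compact neighborhood $U$ of $1$ in $G$, given by a power series
$$\kappa(x)=1+\sum_{\alpha\neq0}a_\alpha x^\alpha,\qquad a_\alpha\in M_n(F),\quad a_\alpha\to0.$$
Let $J$ be the $F$-span of {\it all} the $a_\alpha$. This space replaces the Lie algebra. A linear form vanishing on $\kappa(x)-1$ for all small $x$ vanishes on each $a_\alpha$. So $J$ is the span of $U'-1$ for every neighborhood $U'\subset U$ of $1$. It follows that $J$ is invariant under conjugation. Write $\Ad:G\to\GL(J)$ for the resulting representation.

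The following rescaling argument is in the spirit of the Zalcman-Brody lemma from complex analysis.

\begin{Lem}\label{rescale}
Let $g_m\in G$ satisfy $\|\Ad(g_m)\|\to\infty$. There is a non-constant polynomial map $f:F^r\to M_n(F)$ with $f(0)=1$, whose values lie in the closure in $G$ of $\bigcup_mg_mUg_m^{-1}$.
\end{Lem}

\pf The $\OO$-module generated by the $a_\alpha$ is bounded, hence finitely generated. Choose $e$ such that it is generated by the $a_\alpha$ with $|\alpha|\le e$. Put $a_{m,\alpha}=g_ma_\alpha g_m^{-1}$ and $M_m=\max_{|\alpha|\le e}\|a_{m,\alpha}\|$. Then $M_m\to\infty$, and $\|a_{m,\alpha}\|\le M_m$ for all $\alpha$.

Choose $\lambda_m\in F^\times$ of largest absolute value such that
$$c_m:=\max_{0<|\alpha|\le e}|\lambda_m|^{|\alpha|}\|a_{m,\alpha}\|\le1.$$
By maximality $c_m>|\varpi|^e$. Moreover $\lambda_m\to0$, and $|\lambda_m|^eM_m\le1$ for large $m$. For fixed $x\in F^r$ and large $m$,
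$$g_m\kappa(\lambda_mx)g_m^{-1}=1+\sum_{\alpha\ne0}\lambda_m^{|\alpha|}a_{m,\alpha}x^\alpha.$$
A term with $|\alpha|>e$ has norm at most $\|x\|^e(|\lambda_m|\,\|x\|)^{|\alpha|-e}$, so the sum of these terms tends to 0. Along a subsequence the remaining coefficients converge, and not all the limits are zero. This defines $f$. Since $\det f(x)=\lim\det\kappa(\lambda_mx)=1$ and $G$ is closed in $\GL_n(F)$, we have $f(x)\in G$. \epf

\subsection{Proof of Theorem \ref{linear}}

Condition (a) implies (b) for every $p$.

\medskip
$(b)\Rightarrow(c)$ The first half of (c) was recalled in Section 2. By $(\ast)$ and Proposition \ref{map}, $G/R$ is finite, so $G$ is locally elliptic. By Proposition \ref{map} again, $G/N_1$ is compact.

Suppose that $W$ is a compact open normal subgroup. The infinite discrete group $\Gamma=G/W$ then has a nilpotent normal subgroup $\Gamma_0$ of finite index. The quotient $\Gamma/[\Gamma_0,\Gamma_0]$ is virtually abelian with $BP_{L^p}$, hence finite. But a nilpotent group with finite abelianization is finite, a contradiction.

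\medskip
$(c)\Rightarrow(a)$ The open normal subgroup $R$ of $(\ast)$ is not compact, so it has finite index, and $G$ is locally elliptic. There are four steps.

\medskip
{\it Step 1: $\Ad$ is unbounded and $N_1$ is not compact.} Suppose that $\Ad$ is bounded. Then $\|g(u-1)g^{-1}\|<1$ for all $g\in G$ and all $u$ in a small neighborhood of $1$ in $G$. The normal subgroup generated by this neighborhood is open and contained in $\GL_n(\OO)$, contradicting (c).

So Lemma \ref{rescale} provides a non-constant polynomial map $f:F^r\to G$ with $f(0)=1$. Any such map is bounded modulo $I_1$, hence constant modulo $I_1$, and therefore takes values in $N_1$. Thus $N_1$ is not compact.

Let $j\ge1$ be the largest index with $N_j$ non-compact. Put $N=N_j$, $E=I_j/I_{j+1}$ and $\theta=\theta_j$. Then $N$ is co-compact, $N_{j+1}=\ker\theta$ is compact, and $N/N_{j+1}$ is abelian.

\medskip
{\it Step 2: $\|\Ad(g)\|\to\infty$ as $g\to\infty$.} Let $(G_i)$ be given by Lemma \ref{flag} for $\rho=\Ad$. We must show that each $G_i$ is compact. Suppose that $H=G_i$ is not.

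The subgroup $HN$ is open and co-compact, so it has finite index. The group $H/(H\cap N)\simeq HN/N$ is compact, so $H\cap N$ is not compact. The subgroup $(H\cap N)N_{j+1}$ is normalized by $H$ and by $N$, hence has finitely many conjugates in $G$. They all lie in one $G_{i'}$. They generate a normal subgroup of $G$ which is open in $N$ and non-compact, hence co-compact by (c). So $G_{i'}$ has finite index, and $G=G_{i''}$ for some $i''$. This contradicts Step 1.

\medskip
Now let $L$ be a non-proper length function on $G$. We show that $L$ is bounded. Call a subset of $E$ {\it small} if it equals $\theta(X)$ for some $X\subset N$ on which $L$ is bounded. Small sets are stable under taking subsets, sums and differences, and under the action of any given $g\in G$. Since $\ker\theta$ is compact, $L$ is bounded on the preimage of a small set.

\medskip
{\it Step 3: there is a non-zero additive polynomial map $\phi:F^r\to E$ with small image.} Take $g_m\to\infty$ with $L(g_m)$ bounded. By Step 2 and Lemma \ref{rescale}, there is a non-constant polynomial map $f:F^r\to N_1$ with $f(0)=1$ and $L\circ f$ bounded.

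Suppose that $f$ takes values in $N_i$ with $1\le i<j$. As $N_i/N_{i+1}$ is compact, the polynomial map $\theta_i\circ f$ is bounded, hence zero. By induction $f$ takes values in $N$. Being unbounded, it does not take all its values in $N_{j+1}$. So $\theta\circ f$ is a non-zero polynomial map $F^r\to E$ that vanishes at 0 and has small image.

Let $\phi$ have least degree among all maps with these properties. For fixed $y$, the map $x\mapsto\phi(x+y)-\phi(x)-\phi(y)$ has lower degree, vanishes at 0 and has small image. So it is zero, and $\phi$ is additive.

\medskip
{\it Step 4: conclusion.} Let $\mathcal A$ be the set of additive polynomial maps $F^r\to E$ of degree at most $\deg\phi$. It is an $F$-vector space for the operation $(c\cdot\psi)(x)=\psi(cx)$, and it has finite dimension. In characteristic 0 this is clear, as its elements are linear. In characteristic $\ell$ they have the form $\sum_{i,k}v_{ik}x_i^{\ell^k}$, with $v_{ik}\in E$ and $k$ bounded. The scalar $c$ multiplies $v_{ik}$ by $c^{\ell^k}$, and $F$ has finite degree over its subfield of $\ell^k$-th powers. This gives finite dimension again.

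The group $G$ acts $F$-linearly on $E$, so $g\circ\phi\in\mathcal A$ for $g\in G$. Choose $h_1,\dots,h_t\in G$ such that the $h_i\circ\phi$ span the same subspace as all the $g\circ\phi$. Then
$$B=h_1\phi(F^r)+\dots+h_t\phi(F^r)$$
is a small subgroup of $E$ containing every $g\phi(F^r)$. It is therefore the subgroup generated by these sets, so it is $G$-invariant. It is also unbounded. Hence the closure of $\theta^{-1}(B)$ is a non-compact normal subgroup of $G$ on which $L$ is bounded. By (c) it is co-compact, so $L$ is bounded. \epf

\section{Discrete groups: proof of Theorem \ref{sympl}}

Let $\omega$ be the symplectic form on $K^{2m}$, with symplectic basis $e_1,f_1,\dots,e_m,f_m$. The transvections $\tau_w(a):x\mapsto x+a\,\omega(x,w)w$ are additive in $a$. They satisfy $g\tau_w(a)g^{-1}=\tau_{gw}(a)$ and $\tau_{cw}(a)=\tau_w(c^2a)$. Expanding both sides shows that
\begin{equation}\label{par}
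\tau_{u+v}(1)\,\tau_{u-v}(1)=\tau_u(2)\,\tau_v(2)\qquad\text{whenever }\omega(u,v)=0.
\end{equation}

\subsection{Two algebraic lemmas}

The idea that root elements can be extracted from arbitrary elements in the symplectic case comes from Stepanov's work on doubly laced Chevalley groups \cite{Ste}. We need a version with control on lengths.

\begin{Lem}\label{extract}
Let $L$ be a non-proper length function on $\Gamma$. There is an infinite set $\Theta\subset K$ such that $L$ is bounded on $\{\tau_{e_2}(t):t\in\Theta\}$.
\end{Lem}

\pf Call $B\subset K^{2m}$ {\it tame} if $L$ is bounded on $\{\tau_w(1):w\in B\}$. Finite sets are tame. If $B$ is tame and $L$ is bounded on $S\subset\Gamma$, then $SB$ is tame.

As $L$ is bounded on an infinite set, applying that set to the basis gives an infinite tame set $B$. After permuting the coordinate planes, we may assume that $B$ has infinite projection to $H=Ke_1\oplus Kf_1$. Let $d\in\Gamma$ act by $1$ on $H$ and by $-1$ on $H^\perp$. Since $B$ and $dB$ are tame, (\ref{par}) shows that $L$ is bounded on
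$$S'=\{\tau_u(2)\tau_v(2):u\in H,\ v\in H^\perp,\ u+v\in B\}.$$
The element $\tau_u(2)\tau_v(2)$ preserves $H$ and acts on it as $\tau_u(2)$, which determines $u$ up to sign. So $B'=S'\{e_1,f_1\}$ is an infinite tame subset of $H$. Applying an element of $\mathrm{SL}(H)$, we may assume that the $f_1$-coordinate $y(u)$ takes infinitely many values on $B'$.

By Witt's theorem there is $\sigma\in\Gamma$ with $\sigma e_1=e_1$ and $\sigma f_1=f_1+e_2$. For $u\in B'$ we have $\sigma u=u+y(u)e_2$ and $d\sigma u=u-y(u)e_2$. By (\ref{par}),
$$\tau_{e_2}(2y(u)^2)=\tau_u(1)^{-2}\,\tau_{\sigma u}(1)\,\tau_{d\sigma u}(1).$$
The right-hand side has bounded length, so $\Theta=\{2y(u)^2:u\in B'\}$ works. \epf

\begin{Lem}\label{gen}
For $q$ odd and $m\ge2$, the group $\Lambda=\Sp_{2m}(\FF_q[X])$ is generated by the finite set $\Sigma=\Sp_{2m}(\FF_q)\cup\{\tau_{e_2}(X)\}$.
\end{Lem}

\pf Since $\FF_q[X]$ is Euclidean, $\Lambda$ is generated by the root elements $x_\gamma(a)$; see \cite{St} for this and for the relations below. The additive group $\{a:x_\gamma(a)\in\langle\Sigma\rangle\}$ depends only on the length of $\gamma$, because $\Sigma$ contains representatives of the Weyl group. Call it $A$ for long roots and $B$ for short roots. Both contain $\FF_q$, and $X\in A$. In a subsystem of type $C_2$ with simple roots $\alpha$ (short) and $\beta$ (long),
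$$[x_\alpha(a),x_\beta(b)]=x_{\alpha+\beta}(\pm ab)\,x_{2\alpha+\beta}(\pm a^2b),\qquad
[x_\alpha(a),x_{\alpha+\beta}(b)]=x_{2\alpha+\beta}(\pm2ab).$$
The first relation with $a=1$ gives $A\subset B$. As $q$ is odd, the second gives $BB\subset A$. So $A=B$ is a ring containing $\FF_q$ and $X$. \epf

\subsection{Proof of Theorem \ref{sympl}}

$(a)\Rightarrow(b)$ The spaces $L^p$ have non-trivial type for $1<p<\infty$. The case $p=1$ follows from the case $p=2$.

\medskip
$(b)\Rightarrow(c)$ Suppose that $K$ has infinite degree over an infinite subfield $K_0$. Write $K$ as an increasing union of finite extensions $K_i$ of $K_0$. The subgroups $\Sp_{2m}(K_i)$ then contradict Lemma \ref{chain}.

\medskip
$(c)\Rightarrow(a)$ Subfields of $K$ correspond to divisors of the supernatural number $[K:\FF_\ell]$. By (c), this number has finitely many prime factors, and exactly one of them, say $r$, has infinite exponent. So $K=\bigcup_i\FF_{q^{r^i}}$ for some power $q$ of $\ell$. The finite fields between $\FF_q$ and $K$ form a chain, whence
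\begin{equation}\label{union}
K=\bigcup_{t\in\Theta}\FF_q(t)\qquad\text{for every infinite }\Theta\subset K.
\end{equation}

The group $\Lambda$ of Lemma \ref{gen} is a lattice in $\Sp_{2m}(\FF_q((X^{-1})))$, which has rank $m\ge2$. By de la Salle's theorem \cite{dlS}, which builds on work of Lafforgue and Liao, {\it every affine isometric action of $\Lambda$ on a Banach space of non-trivial type has a fixed point}. (For $L^p$-spaces, see Theorem B in \cite{BFGM}.) As in Margulis' construction of expanders, we use this to control all finite quotients of $\Lambda$ at once.

Let $b$ be a cocycle for an isometric representation of $\Gamma$ on a Banach space $Y$ of non-trivial type. Suppose that $L=\|b\|$ is neither proper nor bounded. Take $\Theta$ from Lemma \ref{extract}. For $t\in\Theta$, evaluation at $X=t$ is a surjection $\mathrm{ev}_t:\Lambda\to\Sp_{2m}(\FF_q(t))$. There is a constant $M$ with $L\le M$ on $\mathrm{ev}_t(\Sigma)$ for all $t\in\Theta$. Hence $L(\mathrm{ev}_t(\lambda))\le M|\lambda|_\Sigma$, where $|\cdot|_\Sigma$ is word length.

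By (\ref{union}), there are $t_n\in\Theta$ and $\lambda_n\in\Lambda$ with $L(\mathrm{ev}_{t_n}(\lambda_n))\ge4^n$. Then
$$\tilde b(\lambda)=\big(2^{-n}\,b(\mathrm{ev}_{t_n}(\lambda))\big)_n$$
is a well-defined cocycle for an isometric representation of $\Lambda$ on $\ell^2(\N,Y)$. This space has non-trivial type, so $\tilde b$ is bounded. But $\|\tilde b(\lambda_n)\|\ge2^n$, a contradiction. \epf

\section{Groups acting on trees: proof of Theorem \ref{trees}}

Let $G$ be as in Theorem \ref{trees}. It is transitive on edges and on each of the two types of vertices, and $G=G_x*_{G_e}G_y$ for every edge $e=\{x,y\}$.

Given a geodesic ray $x_0,x_1,\dots$, put $e_n=\{x_n,x_{n+1}\}$. Deleting $e_n$ leaves two half-trees. Let $A_n$ be the pointwise stabilizer of the one containing $x_{n+1}$, and $R_n$ that of the one containing $x_n$. By independence, $G_{e_n}=A_n\times R_n$. The $R_n$ decrease, and $R_n$ fixes the ball of radius $n$ around $x_0$.

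If $g_i\to\infty$ in $G$, then along a subsequence $g_ix_0$ converges to an end of $T$. For the ray from $x_0$ to that end, and along that subsequence,
\begin{equation}\label{contr}
\lim_{i\to\infty}g_i^{-1}hg_i=1\qquad\text{for every $n$ and every }h\in A_n.
\end{equation}
Indeed, $h$ fixes balls around $g_ix_0$ whose radii tend to infinity.

\subsection{The Howe-Moore property}\label{HM}

Here we assume that the local actions are primitive. Let $\pi$ be a unitary representation of $G$ without non-zero invariant vectors. Write $P_x$ and $P_e$ for the orthogonal projections onto the vectors fixed by $G_x$ and by $G_e$.

\begin{Lem}\label{angle}
There is $c<1$ with the following property. If $e\ne e'$ are edges at a vertex $x$, and $w$ satisfies $P_{e'}w=w$ and $P_xw=0$, then $\|P_ew\|\le c\|w\|$.
\end{Lem}

\pf Equality of stabilizers is a $G_x$-invariant equivalence relation on the edges at $x$. As $G(x)$ is primitive and not regular, $G_e\ne G_{e'}$. These are maximal subgroups of $G_x$, so they generate it.

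The vector $w$ lies in a representation of the finite group $G(x)$ which is a direct sum of non-trivial irreducible ones. In each of these, the fixed spaces of $G_e$ and $G_{e'}$ meet trivially, so $\|P_eP_{e'}\|<1$ there. There are finitely many irreducible representations, and finitely many orbits of triples $(x,e,e')$. \epf

The choice of indices in the last step of the next proof is inspired by Sakai's work on products of projections \cite{Sak}.

\begin{Prop}\label{ray}
Let $(e_n)$ be the edges of a geodesic ray. Let $(\eta_n)$ be a bounded sequence of vectors with $\eta_n=P_{e_n}\eta_{n+1}$ for all $n$. Then every $\eta_n$ is zero.
\end{Prop}

\pf The sequence $\|\eta_n\|^2$ is non-decreasing. Let $\beta$ be its limit; we must show that $\beta=0$. Put
$$\EE_n=\|(1-P_{x_n})\eta_n\|^2+\|(1-P_{x_{n+1}})\eta_n\|^2.$$

{\it Step 1: $\sum_n\EE_n<\infty$.} Let $x=x_{n+1}$ and $w=(1-P_x)\eta_{n+1}$. Since $P_xP_{e_n}=P_{e_n}P_x=P_x$, we have
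\begin{equation}\label{same}
P_x\eta_n=P_x\eta_{n+1},\qquad(1-P_x)\eta_n=P_{e_n}w.
\end{equation}
The vector $w$ is fixed by $G_{e_{n+1}}$, so Lemma \ref{angle} gives
$$\|\eta_{n+1}\|^2-\|\eta_n\|^2=\|w\|^2-\|P_{e_n}w\|^2\ge(1-c^2)\|w\|^2.$$
Thus $\|(1-P_{x_{n+1}})\eta_{n+1}\|^2$ is summable in $n$. By (\ref{same}), so is $\|(1-P_{x_{n+1}})\eta_n\|^2$.

{\it Step 2: transport to the edge $e_0$.} Choose $s_n\in G_{x_{n+1}}$ with $s_ne_{n+1}=e_n$. Put $\gamma_0=1$ and $\gamma_{n+1}=\gamma_ns_n$, so that $\gamma_ne_n=e_0$. The vectors $v_n=\pi(\gamma_n)\eta_n$ satisfy
$$\|(1-P_{x_0})v_n\|^2+\|(1-P_{x_1})v_n\|^2=\EE_n\longrightarrow0.$$
Any weak cluster point of $(v_n)$ is therefore fixed by $G_{x_0}$ and $G_{x_1}$, hence by $G$. So $v_n\to0$ weakly.

The vertex $z_k=\gamma_kx_{k+1}$ is $x_0$ or $x_1$. By (\ref{same}),
$$P_{z_k}(v_{k+1}-v_k)=\pi(\gamma_k)P_{x_{k+1}}\big(\pi(s_k)\eta_{k+1}-\eta_k\big)=0.$$
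Hence, for all $k$ and $n$,
\begin{equation}\label{incr}
\begin{split}
|\langle v_{k+1}-v_k,v_n\rangle|&=|\langle(1-P_{z_k})(v_{k+1}-v_k),(1-P_{z_k})v_n\rangle|\\
&\le\big(\EE_k^{1/2}+\EE_{k+1}^{1/2}\big)\,\EE_n^{1/2}.
\end{split}
\end{equation}

{\it Step 3: conclusion.} Suppose that $\beta>0$. Choose $m$ with $\eta_m\ne0$ and $2\sum_{k\ge m}\EE_k<\beta$. For $k\ge m$ the vector $v_k$ is non-zero, hence not $G$-invariant, so $\EE_k>0$. As $\EE_k\to0$, there are infinitely many $n>m$ with $\EE_n=\min_{m\le k\le n}\EE_k$. For these $n$, summing (\ref{incr}) over $m\le k<n$ gives
$$\big|\,\|v_n\|^2-\langle v_m,v_n\rangle\big|\le\sum_{k=m}^{n-1}(\EE_k+\EE_{k+1})\le2\sum_{k\ge m}\EE_k.$$
The left-hand side tends to $\beta$, a contradiction. \epf

\noindent{\bf Proof of $(c)\Rightarrow(a)$ in Theorem \ref{trees}:} Suppose that a coefficient of $\pi$ does not vanish at infinity. Then there are a vector $u$ and a sequence $g_i\to\infty$ such that $\pi(g_i)u$ converges weakly to some $\eta\ne0$. Pass to a subsequence and choose a ray satisfying (\ref{contr}). For $h\in A_n$,
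$$\|\pi(h)\pi(g_i)u-\pi(g_i)u\|=\|\pi(g_i^{-1}hg_i)u-u\|\longrightarrow0,$$
so $\eta$ is fixed by every $A_n$.

Put $\eta_n=P_{e_n}\eta$. As $G_{e_n}=A_n\times R_n$, the vector $\eta_n$ is the average of $\eta$ over the compact group $R_n$. By continuity of $\pi$, it follows that $\eta_n\to\eta$. Since $R_{n+1}\subset R_n\subset G_{e_n}$, we also have $P_{e_n}\eta_{n+1}=P_{e_n}\eta=\eta_n$. Proposition \ref{ray} gives $\eta=0$, a contradiction. \epf

\subsection{Property $BP_{L^p}$}

The implication $(a)\Rightarrow(b)$ was recalled in Section 2.

For $(b)\Rightarrow(c)$, suppose that $G(x)$ is imprimitive, and let $e=\{x,y\}$. There is a subgroup $B$ with $G_e\subsetneq B\subsetneq G_x$. The subgroup $H=B*_{G_e}G_y$ is open and non-compact (compare \cite{CDM}), and $G=G_x*_BH$ is a non-trivial amalgam. So $G$ acts continuously on the Bass-Serre tree of this amalgam, with unbounded orbits, and $H$ fixes a vertex $o$. The usual cocycle in $\ell^p$ of the oriented edges satisfies $\|b(g)\|^p=2d(o,go)$. It is neither bounded nor proper. \epf

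\subsection{Property PL}

Suppose first that all local actions are 2-transitive. (For regular trees, this case is covered by Ciobotaru's appendix to \cite{TV}.) Let $L$ be a length function bounded along a sequence $g_i\to\infty$. By (\ref{contr}), $L$ is bounded on $\bigcup_nA_n$ for a suitable ray.

Let $\{x,y\}$ be an edge. By independence and 2-transitivity, the pointwise stabilizer of the half-tree containing $x$ is transitive on the neighbors of $y$ other than $x$. This has two consequences. First, by induction on the radius, $G_{x_0}$ is transitive on each sphere around $x_0$. Second, for $n\ge1$ some $h_n\in A_n$ moves $x_{n-1}$, so that $d(x_0,h_nx_0)=2n$. Hence $G=\bigcup_nG_{x_0}A_nG_{x_0}$, and $L$ is bounded.

Suppose now that $G(x_0)$ is not 2-transitive. We use a counting function in the style of Brooks. A {\it turn} is a geodesic path $(u,v,w)$ of length 2 with $v\in Gx_0$. There are at least two $G$-orbits of turns. By local transitivity, any oriented edge $(u,v)$ with $v\in Gx_0$ extends to a turn in any prescribed orbit.

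Fix an orbit $O$, and let $O^*$ be the orbit of the reversed turns. Put $\chi=1_O-1_{O^*}$ if $O\ne O^*$, and $\chi=1_O$ otherwise. Let $q(u,w)$ be the sum of $\chi$ over the turns of the geodesic from $u$ to $w$. The function $q$ is $G$-invariant. It is antisymmetric in the first case, and symmetric and non-negative in the second. Cutting the three geodesics between $u,v,w$ at their common vertex gives, in both cases,
$$|q(u,w)|\le|q(u,v)|+|q(v,w)|+3.$$
So $L(g)=|q(x_0,gx_0)|+3$ is a length function.

Every geodesic of even length starting at $x_0$ ends in $Gx_0$. Geodesics with all turns in $O$ show that $L$ is unbounded. Geodesics whose turns alternate between $O$ and $O^*$ (first case), or avoid $O$ (second case), show that $L$ is not proper. Thus $G$ fails PL, and the proof of Theorem \ref{trees} is complete. \epf

\end{document}
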